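\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Togliatti systems with the fewest generators]{Togliatti systems with the fewest generators:\\ a proof by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mezzetti and Mir\'o-Roig proved that a monomial Togliatti system of degree $d\ge 4$ in $n+1\ge 3$ variables has at least $2n+1$ generators. They also listed the systems attaining this bound and decided which of them are smooth. We give a short, self-contained proof of the whole theorem. In three variables it comes down to counting the roots of a polynomial of degree at most two. The general case, including the case of equality, then follows from one double count over coordinate planes.
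\end{abstract}

\thanks{{\it Key words and phrases.} Togliatti system, weak Lefschetz property, monomial ideal, sparse polynomial.
\\ {\it 2020 Mathematics Subject Classification.} 13E10, 14M25, 14N05.}

\maketitle

\tableofcontents

\section{Introduction}

The six cubic monomials in $x,y,z$ other than $x^3,y^3,z^3,xyz$ parametrize a surface in $\PP^5$ whose second osculating spaces are all smaller than expected; in classical language, the surface satisfies a Laplace equation. This example goes back to Togliatti \cite{T}. Mezzetti, Mir\'o-Roig and Ottaviani \cite{MMO} showed that, in any dimension and degree, such behaviour corresponds to a failure of the weak Lefschetz property for the ideal generated by the omitted forms, and they called these ideals Togliatti systems. The smooth minimal monomial systems of cubics are classified in \cite{MRM}. For $d\ge 4$ the basic result is a theorem of Mezzetti and Mir\'o-Roig \cite[Theorem 3.9]{MM}: the least number of generators of a monomial Togliatti system in $n+1$ variables is $2n+1$, with or without smoothness, and the extremal systems are trivial apart from two exceptions in three variables. The classification for $n=2$ was also obtained by Albini (see \cite[Remark 3.10]{MM}). Later work building on the theorem includes \cite{MRS} and \cite{AL}.

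The only proof we know is the original one. It uses a criterion of Perkinson \cite{P} to pass to a hypersurface of degree $d-1$ through a set of lattice points, and splits hyperplanes off this hypersurface one slice at a time, within an induction on $n$. The slicing is done once for the bound and again for the classification. For $n=2$ it leaves infinite families of candidates, which are discarded by a linear independence check that is not written out.

Our aim is to prove the same theorem more simply. We work directly with a multiple of $x_0+\cdots+x_n$ lying in the ideal, and count its mixed monomials, that is, those which are not pure powers. In three variables there are at least two, and one comparison of coefficients handles all the families just mentioned and produces both exceptions. In general we add up this bound over the $\binom n2$ coordinate planes through a coordinate point. No mixed monomial is counted more than $n-1$ times, so there are at least $2\binom n2/(n-1)=n$ of them, and the case of equality is read off from the same count. The auxiliary hypersurface and the slicing disappear, and no outside result is needed.

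Several ingredients have earlier sources. The division into two cases in Proposition \ref{plane} is the one made in \cite{MM}. Multiples of a sum of variables with few monomials have been much studied in CR geometry, and Lemma \ref{terms} is a special case of a result of D'Angelo and Lebl \cite{DL}. Pure and mixed terms are counted separately in \cite{DLP}, for polynomials with non-negative coefficients that are constant on a hyperplane. Lebl \cite[\S 5]{L} studies sparse ternary forms by eliminating a variable and counting monomials. Lebl and Peters \cite{LP1}, \cite{LP2} obtain degree bounds by adding up counts over the two-dimensional faces of a Newton diagram.

\vskip 2mm
The note is organized as follows. Section \ref{background} contains the definitions and two known lemmas, which we reprove. In Section \ref{main} we count mixed monomials, first in three variables (Proposition \ref{plane}) and then in general (Proposition \ref{count}), and we deduce the theorem of Mezzetti and Mir\'o-Roig (Theorem \ref{mainthm}).

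\vskip 2mm\noindent {\bf Notation.}
The field $k$ is algebraically closed of characteristic zero, $R=k[x_0,\dots,x_n]$ and $\ell=x_0+\cdots+x_n$. The monomials \emph{of} a form $F$ are those having a non-zero coefficient in $F$. A monomial is \emph{mixed} if it involves at least two variables, and $\nu(F)$ is the number of mixed monomials of $F$. We write $\mu(I)$ for the minimal number of generators of a homogeneous ideal $I$.

\section{Background and preliminary lemmas}\label{background}

\noindent{\bf A. Togliatti systems.}
We follow the terminology of \cite{MMO} and \cite{MM}, restricted to monomial ideals.

\begin{defn}\label{def}\rm
Let $I\subset R$ be an artinian ideal generated by monomials of degree $d$, with $\mu(I)\le\binom{n+d-1}{n-1}$. It is a \emph{monomial Togliatti system} if it fails the weak Lefschetz property in degree $d-1$, i.e.\ if
$$\times L:(R/I)_{d-1}\longrightarrow (R/I)_d$$
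does not have maximal rank for a general linear form $L$. Such a system is
\begin{itemize}
\item[(i)] \emph{minimal} if no proper subset of its monomial generators generates a monomial Togliatti system;
\item[(ii)] \emph{trivial} if it contains $x_0G,\dots,x_nG$ for some non-zero form $G$ of degree $d-1$;
\item[(iii)] \emph{smooth} if $X$ is smooth, where $X$ is the closure of the image of the rational map on $\PP^n$ given by the monomials of degree $d$ outside $I$.
\end{itemize}
\end{defn}

By \cite[Theorem 3.2]{MMO}, the failure of maximal rank amounts to a Laplace equation of order $d-1$ for $X$. We will not need this interpretation.

\vskip 2mm
\noindent{\bf B. Relations.}
By a \emph{relation} we mean a non-zero form divisible by $\ell$. If some of the variables are set equal to zero in a relation, the result is either zero or a relation in the remaining variables. The first lemma combines \cite[Theorem 3.2]{MMO} and \cite[Proposition 2.2]{MMN}; the second is contained in \cite[Proposition 2.1]{DL}.

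\begin{lem}\label{criterion}
An artinian ideal $I$ generated by at most $\binom{n+d-1}{n-1}$ monomials of degree $d$ is a Togliatti system if and only if it contains a relation of degree $d$.
\end{lem}

\begin{proof}
We have $(R/I)_{d-1}=R_{d-1}$ and $\dim (R/I)_d-\dim R_{d-1}=\binom{n+d-1}{n-1}-\mu(I)\ge 0$, so maximal rank means injectivity. Rescaling the variables preserves $I$ and takes a general linear form to $\ell$. Finally, $\times\ell$ fails to be injective exactly when $\ell G\in I$ for some non-zero $G\in R_{d-1}$.
\end{proof}

\begin{lem}\label{terms}
A relation in $n+1$ variables has at least $n+1$ monomials.
\end{lem}

\begin{proof}
This is clear for $n=0$. For $n\ge1$ write the relation as $\ell\sum_{j=a}^b G_jx_n^j$, with $G_j\in k[x_0,\dots,x_{n-1}]$ and $G_aG_b\neq0$. The coefficient of $x_n^a$ is $(x_0+\cdots+x_{n-1})G_a$, which has at least $n$ monomials by induction, and the coefficient of $x_n^{b+1}$ is $G_b\ne0$.
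\end{proof}

\section{The least number of generators of a Togliatti system}\label{main}

Throughout this section $n\ge2$ and $d\ge4$. We begin with three variables.

\begin{prop}\label{plane}
Let $F\in k[x,y,z]$ be a relation of degree $d\ge4$. Then $\nu(F)\ge2$. If $\nu(F)=2$ then, after permuting the variables, one of the following holds:
\begin{itemize}
\item[(a)] the monomials of $F$ are $x^d$, $x^{d-1}y$ and $x^{d-1}z$;
\item[(b)] $d=4$ and the mixed monomials of $F$ are $xyz^2$ and $x^2y^2$;
\item[(c)] $d=5$ and the mixed monomials of $F$ are $xyz^3$ and $x^2y^2z$.
\end{itemize}
\end{prop}

\begin{proof}
We assume $\nu(F)\le2$ and derive (a), (b) or (c) from the identity
\begin{equation}\label{subst}
F(x,y,-x-y)=0.
\end{equation}

\noindent\underline{Case 1.} The square of some variable, say $x^2$, divides every mixed monomial of $F$. Since $d\ge4$, this covers the possibility $\nu(F)\le1$.

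The coefficient of $xy^{d-1}$ in (\ref{subst}) shows that $z^d$ does not occur in $F$, and then the coefficient of $y^d$ shows that $y^d$ does not occur either. By Lemma \ref{terms}, the monomials of $F$ are $x^d$ and two mixed ones. Both $F(x,y,0)$ and $F(x,0,z)$ contain $x^d$, so they are relations and each has a second monomial. Hence the monomials of $F$ are $x^d$, $x^{d-p}y^p$ and $x^{d-q}z^q$, with $p,q\ge1$. In (\ref{subst}) the last one expands into $q+1$ terms, which must cancel against the other two. So $q=1$, and by symmetry $p=1$. This is (a).

\vskip 2mm
\noindent\underline{Case 2.} There are exactly two mixed monomials, and each variable has exponent at most $1$ in one of them.

One of the two monomials must then have exponent at most $1$ in two variables. Being mixed, it can be written as $xy^bz^{d-1-b}$ with $b\in\{0,1\}$, after a permutation. It is divisible by $z^2$, so the other mixed monomial is $x^py^qz^e$ with $e\in\{0,1\}$. After scaling $F$, identity (\ref{subst}) gives
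$$\gamma(x+y)^d+\alpha\,xy^b(x+y)^{d-1-b}\equiv x^py^q(x+y)^e \pmod{x^d,\,y^d}$$
for some $\alpha,\gamma\in k$ with $\alpha\neq0$. We compare the coefficients of $x^iy^{d-i}$ for $1\le i\le d-1$. Setting
$$h(t)=\gamma+\alpha\,\frac td\left(\frac{d-t}{d-1}\right)^b,\qquad S=\{p,p+e\}\cap\{1,\dots,d-1\},$$
we obtain
\begin{equation}\label{key}
\binom di h(i)=\begin{cases}1&\text{if } i\in S,\\ 0&\text{if } i\notin S.\end{cases}
\end{equation}
Thus $h$, which has degree $1+b$, has at least $d-1-|S|$ roots, and so
$$d-2-b\le|S|\le2 .$$

If $b=0$, then $d=4$ and $S$ is $\{1,2\}$ or $\{2,3\}$. By (\ref{key}) the values $h(1),h(2),h(3)$ are $\frac14,\frac16,0$, in this or the reverse order. This is impossible because $h$ is linear.

If $b=1$, then $d\le5$ and $S$ consists of one integer or of two consecutive integers. Moreover $h(t)=h(d-t)$, so $S$ is symmetric about $d/2$. For $d=4$ this forces $S=\{2\}$, hence $(p,e)=(2,0)$, which is (b). For $d=5$ it forces $S=\{2,3\}$, hence $(p,e)=(2,1)$, which is (c).
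\end{proof}

The passage to any number of variables is a double count.

\begin{prop}\label{count}
Let $F\in R$ be a relation of degree $d\ge4$. Then $\nu(F)\ge n$. If $\nu(F)=n$ and $n\ge3$ then, after permuting the variables, the mixed monomials of $F$ are $x_0^{d-1}x_1,\dots,x_0^{d-1}x_n$.
\end{prop}

\begin{proof}
If all monomials of $F$ are mixed, then $\nu(F)\ge n+1$ by Lemma \ref{terms}. So we may assume that $x_0^d$ occurs in $F$. For $1\le i<j\le n$, let $F_{ij}$ be obtained from $F$ by setting all variables other than $x_0,x_i,x_j$ equal to zero. It contains $x_0^d$, so it is a relation in three variables, and $\nu(F_{ij})\ge2$ by Proposition \ref{plane}.

A mixed monomial of $F$ involves at least one of $x_1,\dots,x_n$. If it involves exactly one, it occurs in $n-1$ of the forms $F_{ij}$; otherwise it occurs in at most one. Therefore
\begin{equation}\label{double}
n(n-1)=2\binom n2\le\sum_{i<j}\nu(F_{ij})\le(n-1)\,\nu(F),
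\end{equation}
and $\nu(F)\ge n$.

Suppose that $\nu(F)=n\ge3$, so that both inequalities in (\ref{double}) are equalities. The first gives $\nu(F_{ij})=2$ for all $i<j$. Since $n-1>1$, the second shows that no monomial of $F$ involves two of $x_1,\dots,x_n$. Types (b) and (c) of Proposition \ref{plane} have a monomial in three variables, so every $F_{ij}$ is of type (a). Its pure power is $x_0^d$, so its mixed monomials are $x_0^{d-1}x_i$ and $x_0^{d-1}x_j$.
\end{proof}

As in \cite{MM}, let $\mu(n,d)$ (resp.\ $\mu^s(n,d)$) be the least number of generators of a minimal (resp.\ smooth minimal) monomial Togliatti system of degree $d$ in $R$.

\begin{thm}[Mezzetti and Mir\'o-Roig]\label{mainthm}
Let $n\ge2$ and $d\ge4$. Every monomial Togliatti system $I\subset R$ of degree $d$ satisfies $\mu(I)\ge2n+1$. Up to a permutation of the variables, those with $\mu(I)=2n+1$ are exactly the trivial system
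$$T=(x_0^d,\dots,x_n^d)+x_0^{d-1}(x_1,\dots,x_n)$$
and the following two:
\begin{itemize}
\item[(i)] $J_5=(x_0^5,x_1^5,x_2^5,x_0^3x_1x_2,x_0x_1^2x_2^2)$, for $(n,d)=(2,5)$;
\item[(ii)] $J_4=(x_0^4,x_1^4,x_2^4,x_0x_1x_2^2,x_0^2x_1^2)$, for $(n,d)=(2,4)$.
\end{itemize}
All of them are minimal. The systems $T$ and $J_5$ are smooth, while $J_4$ is not. In particular, $\mu(n,d)=\mu^s(n,d)=2n+1$.
\end{thm}

\begin{proof}
\underline{Bound and classification.} By Lemma \ref{criterion}, $I$ contains a relation $F$ of degree $d$. Being monomial and artinian, $I$ contains every monomial of $F$, as well as $x_0^d,\dots,x_n^d$. Hence, by Proposition \ref{count},
$$\mu(I)\ge n+1+\nu(F)\ge 2n+1 .$$
If $\mu(I)=2n+1$, then $\nu(F)=n$ and $I$ is generated by the pure powers and the mixed monomials of $F$. Propositions \ref{plane} and \ref{count} then show that $I$ is $T$, $J_5$ or $J_4$, up to a permutation.

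Conversely, these ideals have $2n+1\le\binom{n+3}{n-1}\le\binom{n+d-1}{n-1}$ generators, and they contain, respectively, the forms
$$x_0^{d-1}\ell,\qquad x_0^5+x_1^5+x_2^5-5x_0^3x_1x_2+5x_0x_1^2x_2^2,$$
$$x_0^4+x_1^4-x_2^4+4x_0x_1x_2^2-2x_0^2x_1^2 .$$
All three are relations. For the last two this follows from the classical identities $x^5+y^5=\sigma^5-5\sigma^3xy+5\sigma x^2y^2$ and $x^4+y^4=\sigma^4-4\sigma^2xy+2x^2y^2$, where $\sigma=x+y$. So the three ideals are Togliatti systems, and the lower bound makes them minimal.

\vskip 2mm
\noindent\underline{Smoothness.} Let $I$ be one of the three ideals and let $A$ be the set of monomials of degree $d$ outside $I$. We write down the standard toric charts of $X$. Put $b_i=d-1$ for all $i$, except that $b_0=d-2$ when $I=T$. The exponent vectors of $A$ lie in the polytope
$$\{a\in\RR^{n+1}\mid a_0+\cdots+a_n=d,\ 0\le a_i\le b_i\}.$$
Since $b_i+b_j>d$ for $i\ne j$, this is a simplex with pairwise disjoint corners cut off. Its vertices correspond to the monomials $v_{ij}=x_i^{b_i}x_j^{d-b_i}$, $i\neq j$, all of which belong to $A$. So every element of $A$ has a power that is a product of the $v_{ij}$, and $X$ is covered by the affine charts on which one of the coordinates $v_{ij}$ is non-zero. Their coordinate rings are $B_{ij}=k[\,m/v_{ij}\mid m\in A\,]$.

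For $m=x_0^{a_0}\cdots x_n^{a_n}\in A$ we have
$$\frac m{v_{ij}}=\Big(\frac{x_j}{x_i}\Big)^{b_i-a_i}\prod_{s\ne i,j}\Big(\frac{x_s}{x_j}\Big)^{a_s}.$$
Thus $B_{ij}$ lies in the polynomial ring on the $n$ algebraically independent elements $x_j/x_i$ and $x_s/x_j$, $s\ne i,j$. It is the whole polynomial ring provided that $v_{ij}x_j/x_i$ and all $v_{ij}x_s/x_j$ belong to $A$. These monomials are
$$\begin{array}{llll}
x_i^{d-2}x_j^2&\text{and}&x_i^{d-1}x_s&\quad\text{if } b_i=d-1,\\[1mm]
x_0^{d-3}x_j^3&\text{and}&x_0^{d-2}x_jx_s&\quad\text{if } I=T \text{ and } i=0.
\end{array}$$
For $I=T$ they are mixed and not divisible by $x_0^{d-1}$, and for $I=J_5$ they involve exactly two variables. In both cases they belong to $A$, so $X$ is covered by affine spaces and is smooth.

For $I=J_4$, put $u=x_1/x_0$ and $w=x_2/x_1$. The ring $B_{01}$ is generated by monomials in $u$ and $w$. These include $w$, $uw$ and $u^2$, coming from $x_0^3x_2$, $x_0^2x_1x_2$ and $x_0x_1^3$. They do not include $u$, because $x_0^2x_1^2\in J_4$. So $u$ is integral over $B_{01}$ and lies in its fraction field, but not in $B_{01}$. Hence $X$ is not normal, and in particular not smooth.
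\end{proof}

\begin{rem}\rm
Proposition \ref{plane} fails for $d=3$. The relation $x^3+y^3+z^3-3xyz$, which gives Togliatti's example, has a single mixed monomial. That monomial is squarefree, so it escapes Case 1.
\end{rem}

\begin{rem}\rm
The characteristic was used only to ensure that $1,\dots,d$ are invertible in $k$. With Definition \ref{def} unchanged, Theorem \ref{mainthm} and its proof therefore remain valid in any characteristic greater than $d$.
\end{rem}

\end{document}
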